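\documentclass[journal,draftcls,onecolumn,12pt,twoside]{IEEEtran}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\xb}{\boldsymbol{x}}
\newcommand{\barxb}{\bar{\boldsymbol{x}}}
\newcommand{\yb}{\boldsymbol{y}}
\newcommand{\Yb}{\boldsymbol{Y}}
\newcommand{\cb}{\boldsymbol{c}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ett}{E^{\rm tt}_{q}}
\newcommand{\Eag}{E^{\rm ag}_{q}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Error Exponents Beyond the Expurgated Bound for Source Coding with Side Information}
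\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive an achievable error exponent for source coding with side information and a possibly mismatched decoder, using bins built from algebraic-geometry codes. For every source and metric it is at least the expurgated exponent of Csisz\'ar and K\"orner, recently obtained in the dual domain by Dabirnia, Joudeh and Guill\'en i F\`abregas. We show that the Csisz\'ar-K\"orner exponent is not tight even for binary sources: for sparse sources with accurate side information, the new exponent is larger by a constant factor that can be arbitrarily close to $5/4$. We also prove a converse that matches the new exponent asymptotically. Over a range of rates above the critical rate, the reliability function of a Bernoulli$(p)$ source is $D(u\|p\zeta)+o(u)$ as $p\to0$, where the rate is the binary entropy of $u$ and $\zeta$ is the squared Bhattacharyya coefficient of the side information channel.
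\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent pairs with distribution $P_{XY}$ on a finite set $\Xc\times\Yc$. We take $P_X$ to have full support and write $W=P_{Y|X}$. A block code of rate $R$ partitions $\Xc^n$ into at most $e^{nR}$ bins. The decoder is given the bin of the source sequence and the side information $\yb$, and returns the sequence $\xb$ in that bin with the largest metric $q(\xb,\yb)=\prod_i q(x_i,y_i)$. Here $q\geq0$, and $q(x,y)>0$ whenever $W(y|x)>0$. Counting ties as errors, the error probability is $p_e=\sum_{\xb}P_X^n(\xb)p_e(\xb)$, where
\begin{equation}
p_e(\xb)=\PP\big[q(\barxb,\Yb)\geq q(\xb,\Yb)\text{ for some }\barxb\neq\xb\text{ in the bin of }\xb\;\big|\;\xb\big].
\label{eq:pe}
\end{equation}
This is the Slepian-Wolf problem \cite{SW} with a given decoding metric. An exponent $E$ is achievable if there are codes of rate $R$ with $\liminf_n-\frac1n\log p_e\geq E$.

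The choice $q=P_{X|Y}$ gives maximum a posteriori (MAP) decoding, for which counting ties as errors at most doubles the optimal error probability. The reliability function $E^*(R)$ is the largest value of $\limsup_n-\frac1n\log p_e$ under MAP decoding. Gallager's random-coding and sphere-packing bounds \cite{Gal79} determine $E^*(R)$ up to a critical rate, where its slope reaches one. This paper is about higher rates.

\subsection{Expurgated exponent}

For $s\geq0$ and $a:\Xc\to\mathbb{R}$, let
\begin{equation}
K_{s,a}(x,\bar x)=e^{a(\bar x)-a(x)}\sum_{y:W(y|x)>0}W(y|x)\left(\frac{q(\bar x,y)}{q(x,y)}\right)^s,
\end{equation}
with $0^0=1$, and extend $K_{s,a}$ multiplicatively to sequences. Dabirnia, Joudeh and Guill\'en i F\`abregas \cite[Theorem 2]{DJG} proved by iterated expurgation that $\Ett(R)=\max\{E^{\rm tt}_{q,\rm r}(R),E^{\rm tt}_{q,\rm ex}(R)\}$ is achievable, where
\begin{align}
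E^{\rm tt}_{q,\rm r}(R)&=\sup_{0\leq\rho\leq1,\,s,\,a}\rho R-\log\sum_{x,y}P_{XY}(x,y)\bigg(\sum_{\bar x}e^{a(\bar x)-a(x)}\Big(\frac{q(\bar x,y)}{q(x,y)}\Big)^s\bigg)^{\rho},\label{eq:ttr}\\
E^{\rm tt}_{q,\rm ex}(R)&=\sup_{\rho\geq1,\,s,\,a}\rho R-\log\sum_xP_X(x)\bigg(\sum_{\bar x}K_{s,a}(x,\bar x)^{1/\rho}\bigg)^{\rho}.\label{eq:ttex}
\end{align}
They also showed that $\Ett$ equals the exponent that Csisz\'ar and K\"orner \cite{CK} obtained by graph decomposition. Another route to it, due to Ahlswede and Dueck \cite{AD}, covers each type class with permuted copies of a channel code; see also \cite{CHJL}. All of these derivations give bins whose distances are those of the Gilbert-Varshamov bound.

\subsection{Beyond the expurgated exponent}

Kelly and Wagner \cite{KW} improved on $\Ett$ for some sources by coloring the graph of confusable letters. Their gain requires pairs of letters that can never be confused. In channel coding, the expurgated bound was beaten by Katsman, Tsfasman and Vl\u{a}du\c{t} \cite{KTV} for symmetric channels with at least $49$ inputs, using algebraic-geometry codes, and by Dalai and Polyanskiy \cite{DP} for typewriter channels. None of these results applies to a binary source with confusable letters. For binary-input channels, moreover, Jelinek \cite{Jel} showed that multi-letter versions of the expurgated bound bring no gain.

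In source coding, however, the composition that dominates the error probability is imposed by the source, and it may be very unbalanced. Zinov'ev and Ericson \cite{ZE} showed that binary codes of small constant weight can beat the Gilbert-Varshamov bound, by replacing each symbol of an algebraic-geometry code with a unit vector in the manner of Kautz and Singleton \cite{KS}. That construction is our starting point. We modify it by sending most field elements to the zero vector, and by retaining only codewords that have an atypically large number of nonzero blocks.

\subsection{Contribution}

Our results are the following.
\begin{itemize}
\item Theorem \ref{th:ach} gives an achievable exponent $\Eag$ for every source and metric, and shows that $\Eag\geq E^{\rm tt}_{q,\rm ex}$. For binary sources, Proposition \ref{pr:closed} gives a closed-form lower bound on it, valid for any admissible choice of three parameters.
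\item Theorem \ref{th:conv} is an upper bound on $E^*$ for binary sources that depends on $W$ only through its Bhattacharyya coefficient.
\item Theorem \ref{th:sparse} shows that the two bounds agree to second order for sparse sources, and so determines the reliability function asymptotically in a region above the critical rate. Corollary \ref{cor:gap} quantifies the loss of $\Ett$, which in part of this region is a constant factor.
\end{itemize}
We do not determine $E^*$ exactly for any fixed source. The remaining gaps are described in Section \ref{sec:concl}.

\subsection{Notation}

Logarithms are natural, sequences are in bold, and $\Tc_n(Q)$ is the class of sequences of type $Q$. The binary entropy function is $h$, and $D(w\|p)$ with scalar arguments is the binary divergence. We put
\begin{equation}
\varphi(x)=x\log x-x+1,\qquad G(u,v)=(u+v)\,h\Big(\frac{v}{u+v}\Big).
\end{equation}
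A binary word is identified with the set of its ones. The \emph{distance} between two words of equal weight is $|\xb\setminus\barxb|$, which is half their Hamming distance.

\section{Main Results}
\label{sec:main}

We first state the general exponent, and then specialize it to binary sources, for which we give a converse and a comparison with $\Ett$. The theorems are proved in Sections \ref{sec:pf1}, \ref{sec:pf2} and \ref{sec:pf3}.

\subsection{Algebraic Type-by-Type Coding}

\begin{definition}
An \emph{inner scheme} $(\kappa,m,\sigma,\pi,\nu)$ consists of the square $\kappa$ of a prime, a map $\sigma:\FF_\kappa\to\Xc^m$ that need not be injective, a distribution $\pi$ on $\FF_\kappa$, and a number $\nu>0$. Let $m_x$ be the mean number of occurrences of $x$ in $\sigma(Z)$ when $Z\sim\pi$. The scheme \emph{fits} a distribution $Q$ if $\nu m_x\leq Q(x)$ for all $x\in\Xc$.
\end{definition}

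The outer code will have length about $\nu n$, and $\pi$ will be the composition of the retained codewords. For $\rho,\tau\geq1$, $s\geq0$ and $a(\cdot)$, define
\begin{align}
\gamma_\kappa&=\frac{\log\kappa}{\sqrt\kappa-1},\qquad
\bar K(z)=\frac1{\kappa-1}\sum_{\bar z\neq z}K_{s,a}\big(\sigma(z),\sigma(\bar z)\big)^{1/\rho},\\
\Phi(r)&=\rho\tau\big[\nu H(\pi)-\nu\gamma_\kappa-r\big]-\rho\nu\sum_{z}\pi(z)\log\big(1+\kappa^\tau\bar K(z)\big).\label{eq:Phi}
\end{align}
Let $F_q(Q,r)$ be the supremum of $\max\{\Phi(r),0\}$ over $\rho,\tau,s,a$ and over all inner schemes that fit $Q$.

\begin{theorem}
\label{th:ach}
For every $P_{XY}$, every metric $q$ and every $R>0$, the exponent
\begin{equation}
\Eag(R)=\inf_{Q:\,H(Q)\geq R}\Big\{D(Q\|P_X)+F_q\big(Q,H(Q)-R\big)\Big\}
\end{equation}
is achievable, and $\Eag(R)\geq E^{\rm tt}_{q,\rm ex}(R)$. In particular, $\max\{E^{\rm tt}_{q,\rm r}(R),\Eag(R)\}$ is achievable and is at least $\Ett(R)$.
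\end{theorem}

\begin{proof}
Section \ref{sec:exp} constructs channel codes with exponent $\Phi(r)$ and turns them into bins. Section \ref{sec:pf1} combines the types and proves the comparison.
\end{proof}

\subsection{Special case: binary sources}

From now on in this section, $\Xc=\{0,1\}$, $p=P_X(1)$, $W_x=W(\cdot|x)$, and $u\in(0,\frac12)$ is defined by $h(u)=R$. The channel and the metric enter through
\begin{equation}
\zeta=\inf_{s\geq0}K_{s,0}(0,1)K_{s,0}(1,0),
\end{equation}
and we assume $0<\zeta<1$. For MAP decoding, the Cauchy-Schwarz inequality shows that $s=\frac12$ is optimal, so $\zeta=\big(\sum_y\sqrt{W_0(y)W_1(y)}\big)^2$.

\begin{proposition}
\label{pr:closed}
Let $\kappa$ be the square of a prime, $\eta=\sqrt{\gamma_\kappa+1/\kappa}$, $\tau\geq1$ and $0<\mu\leq\min\{u,1/\kappa\}$. If $\eta\leq\frac12$ and $\kappa\mu\eta\geq p$, then
\begin{equation}
\Eag(R)\geq\min\Big\{D(\kappa\mu\eta\|p),\ \tau(R-\mu+2\eta\mu)+p-p\,e^{2\tau\eta(1+\eta)}\big((\kappa\mu)^{-\tau}+\zeta\mu^{-\tau}\big)\Big\}.
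\label{eq:closed}
\end{equation}
\end{proposition}

\begin{proof}
Put $\lambda=\kappa\mu\leq1$. Let $Q(1)=w$ with $h(w)\geq R$, so that $w\geq\mu$. If $w>\lambda\eta$, then $D(w\|p)$ already exceeds the first term in \eqref{eq:closed}. Otherwise set
\begin{equation}
\nu_0=w+\frac{w-\mu}{2\eta}\leq\frac w\eta\leq\lambda,\qquad m=\lfloor\lambda/\nu_0\rfloor\leq\kappa,\qquad\nu=\lambda/m\in[\nu_0,2\nu_0].
\end{equation}
Let $\sigma$ send $m$ field elements to the $m$ unit vectors of $\{0,1\}^m$, and all other elements to the zero vector. Let $\pi$ spread mass $w/\nu$ uniformly over the former and the remaining mass uniformly over the latter. (If $m=\kappa$, then $\nu=w=\mu$ and no mass remains.) The scheme fits $Q$ because $\nu m\leq1$, and $\log\kappa-H(\pi)=D(w/\nu\|\mu/\nu)$.

Take $\rho=1$ and choose $a$ so that $K_{s,a}(0,1)=1$. Then $\bar K(z)=1$ if $\sigma(z)$ is zero, and $\bar K(z)=K_{s,0}(0,1)K_{s,0}(1,0)$ otherwise. Optimizing $s$ and using $\log(1+\kappa^{-\tau})\leq\tau/\kappa$, we get
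\begin{equation}
F_q(Q,r)\geq-\tau\big[r+\nu D(w/\nu\|\mu/\nu)+\nu\eta^2\big]-w\log(\kappa^{-\tau}+\zeta).
\end{equation}
Since $\varphi(x)\leq(1-x)^2/(2x)$ for $0<x\leq1$, we have
\begin{equation}
\nu D(w/\nu\|\mu/\nu)\leq w\log\frac w\mu-w+\mu+\frac{(w-\mu)^2}{2(\nu-w)}.
\end{equation}
The last term is absent if $w=\mu$, and is at most $\eta(w-\mu)$ otherwise. Also, $\nu\eta^2\leq2\eta^2w+\eta(w-\mu)$, $h(w)\leq w\log(e/w)$ and $D(w\|p)\geq p\,\varphi(w/p)$. Therefore
\begin{align}
D(w\|p)+F_q(Q,h(w)-R)\geq{}&\tau(R-\mu+2\eta\mu)+p\,\varphi(w/p)\nonumber\\
&-w\log\Big(e^{2\tau\eta(1+\eta)}\big(\lambda^{-\tau}+\zeta\mu^{-\tau}\big)\Big).
\end{align}
The claim follows because $p\,\varphi(w/p)-w\log c\geq p-pc$ for every $c>0$.
\end{proof}

To compare with \cite{DJG}, we need an upper bound on their exponent.

\begin{proposition}
\label{pr:ck}
Let $\bar u,v>0$ and $w=\bar u+v$, with $w+\bar u<1$. If
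\begin{equation}
G(\bar u,v)+(1-w)\,h\Big(\frac{\bar u}{1-w}\Big)\geq R,
\label{eq:gvcond}
\end{equation}
then $\Ett(R)\leq D(w\|p)+\bar u\log(1/\zeta)$.
\end{proposition}

\begin{proof}
Let $(X,\bar X)$ equal $(1,1)$ with probability $v$, each of $(1,0)$ and $(0,1)$ with probability $\bar u$, and $(0,0)$ otherwise. Then \eqref{eq:gvcond} says that $H(\bar X|X)\geq R$. For any $\rho>0$, two applications of Jensen's inequality give
\begin{equation}
\log\sum_xP_X(x)\Big(\sum_{\bar x}K_{s,a}(x,\bar x)^{1/\rho}\Big)^{\rho}\geq-D(w\|p)+\rho H(\bar X|X)+\EE\big[\log K_{s,a}(X,\bar X)\big].
\label{eq:jensen}
\end{equation}
The last term is at least $\bar u\log\zeta$, which bounds \eqref{eq:ttex}. For $0<\rho\leq1$, Minkowski's inequality shows that the logarithm in \eqref{eq:ttr} is at least the left side of \eqref{eq:jensen} with $(\rho s,\rho a)$ in place of $(s,a)$. The choice $\rho=0$ gives zero. Hence the same bound holds for \eqref{eq:ttr}.
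\end{proof}

The next result bounds the performance of all codes.

\begin{theorem}[Converse]
\label{th:conv}
Consider MAP decoding. Let $\bar u,v>0$ and $w=\bar u+v<1$ satisfy $(1-v)h\big(\frac{\bar u}{1-v}\big)>R$, and put
\begin{equation}
\delta=\bar u-\frac{G(\bar u,v)+v\log(1-\zeta)}{\log(1/\zeta)}.
\end{equation}
If $\delta>0$ and $\delta^2>\zeta(w-\delta)$, then
\begin{equation}
E^*(R)\leq D(w\|p)+\delta\log\frac1\zeta=\bar u\log\frac{\bar u}{p\zeta}+v\log\frac{v}{p(1-\zeta)}+(1-w)\log\frac{1-w}{1-p}.
\label{eq:conv}
\end{equation}
\end{theorem}

\begin{proof}
Section \ref{sec:pf2} shows that the union bound is exponentially tight for the bins of a good code, and then bounds it from below by counting.
\end{proof}

The right side of \eqref{eq:conv} is the sphere-packing expression for side information that turns each one into a zero with probability $\zeta$. The theorem extends it, under the condition on $\delta$, to every channel with the same Bhattacharyya coefficient.

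\subsection{Reliability of sparse sources}

We now consider a family of binary sources, metrics and rates such that
\begin{equation}
p\to0,\qquad\zeta=p^{\alpha+o(1)},\qquad u=p^{\beta+o(1)},\qquad\alpha>0,\qquad0<\beta<\min\Big\{\frac43,\frac{1+\alpha}2\Big\},
\label{eq:regime}
\end{equation}
with $\alpha$ and $\beta$ fixed. Each exponent is computed for a fixed source, so the limit $n\to\infty$ is taken first. Define $\varrho$ by $u^{1+\varrho}=p\zeta$. Then $\varrho\to(1+\alpha-\beta)/\beta$, and this limit is the asymptotic slope of the exponent below. The condition $\beta<(1+\alpha)/2$ says that the slope exceeds one.

\begin{theorem}
\label{th:sparse}
Under \eqref{eq:regime}, for any metrics,
\begin{equation}
\Eag(R)\geq D(u\|p\zeta)-o(\min\{u,p\})-O\big(u^{3/2}\log(1/u)\big).
\label{eq:lower}
\end{equation}
For MAP decoding,
\begin{equation}
E^*(R)\leq D(u\|p\zeta)+O\big(u(u+p)\log(1/u)\big).
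\label{eq:upper}
\end{equation}
Hence $E^*(R)=D(u\|p\zeta)+o(u)$, and the remainder is $o(\min\{u,p\})$ if $\beta>2/3$.
\end{theorem}

\begin{proof}
The bounds follow from Proposition \ref{pr:closed} and Theorem \ref{th:conv}; see Section \ref{sec:pf3}.
\end{proof}

Since $D(u\|p\zeta)$ is of order $u\log(1/u)$, the theorem identifies both the leading term and the term of order $u$. To this accuracy, the source behaves like a Bernoulli$(p\zeta)$ source with no side information.

\begin{corollary}
\label{cor:gap}
Assume \eqref{eq:regime}, with any metrics.
\begin{enumerate}
\item If $\beta>1$, then
\begin{equation}
\Ett(R)\leq\Big(\frac{\alpha}{2\beta-1}+o(1)\Big)R,\qquad\Eag(R)\geq\Big(\frac{1+\alpha-\beta}{\beta}-o(1)\Big)R.
\end{equation}
The ratio of the second constant to the first is $1+\frac{(\beta-1)(1+\alpha-2\beta)}{\alpha\beta}>1$. It tends to $5/4$ as $\alpha\to\infty$ and $\beta\to4/3$.
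\item If $\beta=1$, then $\Eag(R)-\Ett(R)\geq(\alpha-1-o(1))\,G(u,p)$.
\item If $1-\alpha<\beta<1$, then $\Eag(R)-\Ett(R)\geq(\varrho-o(1))\,u\,(p/u)^{1/\varrho}$.
\end{enumerate}
In particular, if $\beta>1-\alpha$, then $\Eag(R)>\Ett(R)$ for all sufficiently small $p$.
\end{corollary}

\begin{proof}
This follows from \eqref{eq:lower} and Proposition \ref{pr:ck}; see Section \ref{sec:pf3}.
\end{proof}

For instance, let $W$ be a binary symmetric channel with crossover probability $p^3$, and let $R=h(p^{5/4})$. Then $E^*(R)=(2.2+o(1))R$, whereas $\Ett(R)\leq(2+o(1))R$ for the MAP metric.

\subsection{Numerical example}

Let $p=10^{-6}$, let $W$ erase its input with probability $10^{-6}$, and use MAP decoding at rate $R=h(10^{-6})$. Then $\zeta=10^{-12}$, and we obtain the following bounds.
\begin{center}
\begin{tabular}{l|l|l}
Result & Parameters & Bound\\ \hline
Proposition \ref{pr:ck} & $\bar u=0.887\cdot10^{-6}$, $v=1.5\cdot10^{-6}$ & $\Ett(R)<2.520\cdot10^{-5}$\\
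Proposition \ref{pr:closed} & $\kappa=1009^2$, $\mu=1/\kappa$, $\tau=1.95$ & $\Eag(R)>2.589\cdot10^{-5}$\\
Theorem \ref{th:conv} & $\bar u=1.0001\cdot10^{-6}$, $v=10^{-6}$ & $E^*(R)<2.664\cdot10^{-5}$
\end{tabular}
\end{center}
The gain here is at least $2.7\%$. The constant factors of Corollary \ref{cor:gap} are approached slowly, because $\eta$ decays only like $\kappa^{-1/4}\sqrt{\log\kappa}$.

\section{Expurgation method}
\label{sec:exp}

We construct a constant-composition channel code by expurgating a concatenated code, and then cover a type class with its permutations. For a word $\xb$ of a channel code, $p_e(\xb)$ is defined by \eqref{eq:pe} with the code as the bin.

\subsection{Outer Codes}

We use the following result of Tsfasman, Vl\u{a}du\c{t} and Zink \cite{TVZ}; see also \cite{TV}. If $\ell$ and $j$ are distinct primes, then the modular curve $X_0(j)$ over $\FF_{\ell^2}$ has genus at most $(j+1)/12$ and at least $(\ell-1)(j+1)/12$ rational points.

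Fix $\kappa=\ell^2$. Ratios of consecutive primes tend to one, so for every large $N$ one of these curves has at least $N+1$ rational points and genus $g\leq(1+o(1))N/(\ell-1)$. For $0\leq t<N$, take the functions with a pole of order at most $t$ at one of the points and no other pole, and evaluate them at $N$ other points. By the Riemann-Roch theorem, this gives a code $\Cc_{\rm out}\subset\FF_\kappa^N$ with
\begin{equation}
|\Cc_{\rm out}|\geq\kappa^{t-g}\geq\kappa^te^{-N(\gamma_\kappa+o(1))},
\end{equation}
in which distinct words agree in at most $t$ coordinates.

\subsection{Expurgating the Concatenated Code}

Fix an inner scheme, parameters $\rho,\tau,s,a$, and $r>0$ with $\Phi(r)>0$. Let $N=\lfloor\nu n\rfloor$, and let $\pi_N\to\pi$ be $N$-types supported in the support of $\pi$. Apply independent uniform permutations $\Pi_1,\dots,\Pi_N$ of $\FF_\kappa$ to the coordinates of $\Cc_{\rm out}$, followed by $\sigma$.

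For $\cb\in\Cc_{\rm out}$, let $A_{\cb}$ be the event that $(\Pi_i(c_i))_{i}$ has type $\pi_N$. Then $\PP[A_{\cb}]=e^{-N(\log\kappa-H(\pi)+o(1))}$. We can therefore choose an integer $t$ such that $\frac12|\Cc_{\rm out}|\PP[A_{\cb}]\geq e^{nr}$ and
\begin{equation}
\frac tn\log\kappa\to r+\nu\big(\gamma_\kappa+\log\kappa-H(\pi)\big).
\label{eq:t}
\end{equation}
Since $\Phi(r)>0$ implies $r+\nu\gamma_\kappa<\nu H(\pi)$, we have $t<N$ for large $n$, as required.

Following Gallager's expurgation argument \cite{Gal65}, define
\begin{equation}
\Gamma_{\cb}=\sum_{\bar\cb\neq\cb}\prod_{i=1}^NK_{s,a}\big(\sigma(\Pi_i(c_i)),\sigma(\Pi_i(\bar c_i))\big)^{1/\rho}.
\end{equation}
Condition on $\Pi_i(c_i)=z_i$ for all $i$, where $(z_i)_i$ has type $\pi_N$. The factors are independent. The $i$-th factor equals one if $\bar c_i=c_i$, and has mean $\bar K(z_i)$ otherwise. Any $t+1$ coordinates determine a codeword, so at most $\kappa^{t+1-|T|}$ codewords agree with $\cb$ on a given set $T$ with $|T|\leq t$. As $\tau\geq1$, it follows that
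\begin{align}
\EE[\Gamma_{\cb}|A_{\cb}]&\leq\sum_{T:|T|\leq t}\kappa^{1+\tau(t-|T|)}\prod_{i\notin T}\bar K(z_i)\\
&\leq\kappa^{1+\tau t}\prod_{i=1}^N\big(\kappa^{-\tau}+\bar K(z_i)\big)=:\Gamma.
\end{align}
The value $\Gamma$ depends on $(z_i)_i$ only through $\pi_N$, and \eqref{eq:t} gives $\Gamma=e^{-n(\Phi(r)/\rho+o(1))}$.

Retain $\cb$ if $A_{\cb}$ holds and $\Gamma_{\cb}\leq2\Gamma$. By Markov's inequality this has probability at least $\frac12\PP[A_{\cb}]$, so some choice of permutations retains at least $e^{nr}$ words. For large $n$ their images in $\Xc^{Nm}$ are distinct, because two equal images would contribute $1>2\Gamma$ to $\Gamma_{\cb}$.

The images all have the same type, so the terms in $a$ cancel between any two of them. Hence $K_{s,a}(\xb,\barxb)$ is the Chernoff bound on the pairwise error probability. By the union bound and $\sum_ib_i\leq(\sum_ib_i^{1/\rho})^\rho$, each retained word has error probability at most $(2\Gamma)^\rho$. We have shown the following.

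\begin{lemma}
\label{lem:code}
Let $r>0$ and $\Phi(r)>0$. For all large $n$ there is a constant-composition code of length $\lfloor\nu n\rfloor m$ with at least $e^{nr}$ words, each with $p_e(\xb)\leq e^{-n(\Phi(r)-o(1))}$. The letter $x$ occurs $n(\nu m_x+o(1))$ times in each word, and does not occur if $m_x=0$.
\end{lemma}

\subsection{From Channel Codes to Bins}

The next step is the covering argument of \cite{AD}. Let $\Cc$ be a nonempty subset of a type class $\Tc$, and apply $L$ independent uniform coordinate permutations to it. The expected number of words of $\Tc$ outside all the copies is at most $|\Tc|e^{-L|\Cc|/|\Tc|}$, which is below one if $L>|\Tc|\log|\Tc|/|\Cc|$. Assign each word to the first copy that contains it. Permuting coordinates leaves error probabilities unchanged, and removing words cannot increase them. This gives the following.

\begin{lemma}
\label{lem:cover}
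If $p_e(\xb)\leq\epsilon$ for all words of $\Cc\subset\Tc$, then $\Tc$ can be partitioned into at most $1+|\Tc|\log|\Tc|/|\Cc|$ bins so that $p_e(\xb)\leq\epsilon$ for all $\xb\in\Tc$.
\end{lemma}

\section{Conclusions}
\label{sec:concl}

We have given an achievable exponent that is never below the Csisz\'ar-K\"orner expurgated exponent and that exceeds it by a constant factor for a class of binary sources. A matching converse determines the reliability function of sparse binary sources to second order in the region \eqref{eq:regime}.

Three questions remain open. First, we do not know whether Theorem \ref{th:sparse} holds for $4/3\leq\beta<(1+\alpha)/2$. Our proof loses a term of order $p\eta$, which is no longer small compared with $u$ there. Second, for $\beta\leq1-\alpha$ our bounds do not decide whether $\Ett$ is tight. Third, the converse covers MAP decoding only.

An improvement for all binary sources would settle a classical problem in coding theory. For $p=\frac12$, the expurgated exponent at high rates is $\frac u2\log(1/\zeta)$. By \eqref{eq:pair} below, applied to words of weight $\lfloor n/2\rfloor$, any larger exponent would give binary codes of rate $\log2-h(u)$ and relative Hamming distance above $u$. Such codes would beat the asymptotic Gilbert-Varshamov bound.

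\section{Proof of Theorem \ref{th:ach}}
\label{sec:pf1}

We start with achievability. Fix $E<\Eag(R)$. To each $Q$ with $H(Q)\geq R$ we attach an open neighborhood, together with a way to bin the types $\hat P$ in it.

If $D(Q\|P_X)>E$, take a neighborhood on which this inequality persists, and put each type class in one bin.

Otherwise, there are parameters and a scheme fitting $Q$ such that $D(Q\|P_X)+\Phi(r)>E$ and $\Phi(r)>0$ at $r=H(Q)-R$. By continuity, both inequalities persist if we decrease $\nu$ slightly and take $r=H(Q)-R+2\epsilon_Q$ for a small $\epsilon_Q>0$. After reducing $\epsilon_Q$ if necessary, we can choose a neighborhood of $Q$ on which
\begin{equation}
D(\hat P\|P_X)+\Phi(r)>E,\qquad H(\hat P)<H(Q)+\epsilon_Q,\qquad\hat P(x)>\nu m_x+\epsilon_Q\ \text{ if }m_x>0.
\end{equation}
For large $n$, appending a common suffix turns the code of Lemma \ref{lem:code} into a subset of $\Tc_n(\hat P)$, without changing its error probabilities. Lemma \ref{lem:cover} then partitions $\Tc_n(\hat P)$ into $e^{n(R-\epsilon_Q+o(1))}$ bins.

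In both cases the type $\hat P$ contributes at most $e^{-n(E-o(1))}$ to $p_e$, uniformly over the neighborhood. Finitely many neighborhoods cover the compact set $\{Q:H(Q)\geq R\}$. All types outside them have entropy at most $R-\epsilon$ for some $\epsilon>0$, and we give each of their sequences its own bin. There are polynomially many types, so for large $n$ we use at most $e^{nR}$ bins and $p_e\leq e^{-n(E-o(1))}$. Hence $\Eag(R)$ is achievable.

We now prove the comparison. Fix $\rho\geq1$, $s$, $a$ and $Q$ with $H(Q)\geq R>0$, and let $S(x)=\sum_{\bar x}K_{s,a}(x,\bar x)^{1/\rho}$. Take $m$-types $Q_m\to Q$ with the support of $Q$. By Bertrand's postulate, for large $m$ there is a square of a prime $\kappa$ between $|\Tc_m(Q_m)|/4$ and $|\Tc_m(Q_m)|$. Let $\sigma$ be an injection into $\Tc_m(Q_m)$, let $\pi$ be uniform, and set $\tau=1$. The scheme fits $Q$ for some $\nu=(1+o(1))/m$, and then $\nu H(\pi)\to H(Q)$ and $\nu\gamma_\kappa\to0$. Extending the sum in $\bar K$ to all of $\Xc^m$ gives
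\begin{equation}
1+\kappa\bar K(z)\leq\frac{\kappa}{\kappa-1}\prod_xS(x)^{mQ_m(x)}.
\end{equation}
Letting $m\to\infty$, we obtain $F_q(Q,H(Q)-R)\geq\rho R-\rho\sum_xQ(x)\log S(x)$. By Jensen's inequality,
\begin{equation}
D(Q\|P_X)-\rho\sum_xQ(x)\log S(x)\geq-\log\sum_xP_X(x)S(x)^\rho .
\end{equation}
Taking the infimum over $Q$ and the supremum over $\rho,s,a$ gives $\Eag(R)\geq E^{\rm tt}_{q,\rm ex}(R)$.

\section{Proof of Theorem \ref{th:conv}}
\label{sec:pf2}

The proof bounds the error probability from below through the distance distribution, as was done for the binary symmetric channel by Litsyn \cite{Lit}, Barg and McGregor \cite{BM} and Burnashev \cite{Bur}. We control the overlap of error events with Plotkin's averaging argument, and the distance distribution with the counting behind Johnson's bound \cite{Joh}.

Among words of equal weight, MAP decoding compares the likelihoods $f_{\xb}=W^n(\cdot|\xb)$. Let $V=\sqrt{W_0W_1/\zeta}$, which is a distribution on $\Yc$. For two words of weight $k$ at distance $j\geq1$,
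\begin{equation}
\sqrt{f_{\xb}f_{\barxb}}=\zeta^j\,M_{\xb,\barxb},
\label{eq:tilt}
\end{equation}
where $M_{\xb,\barxb}$ is the product distribution with law $W_1$ on $\xb\cap\barxb$, law $V$ on $\xb\setminus\barxb$ and on $\barxb\setminus\xb$, and law $W_0$ elsewhere.

On each of these four parts, fix a most probable type under $M_{\xb,\barxb}$. Use the same type on the two middle parts, and let the choices depend only on $n,k,j$. The set $\mathcal{E}_{\xb,\barxb}$ of sequences $\yb$ with these four types has $M_{\xb,\barxb}$-probability at least $(n+1)^{-4|\Yc|}$. On this set, $(\xb,\yb)$ and $(\barxb,\yb)$ have the same joint type, so $f_{\xb}=f_{\barxb}$. If the two words share a bin, then
\begin{equation}
p_e(\xb)\geq f_{\xb}(\mathcal{E}_{\xb,\barxb})\geq\zeta^j(n+1)^{-4|\Yc|}.
\label{eq:pair}
\end{equation}

The next lemma shows that these pairwise contributions add up.

\begin{lemma}
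\label{lem:tight}
Let $\Gc$ be a set of words of weight $k$, let $A_j$ be the number of ordered pairs in $\Gc$ that share a bin and are at distance $j$, and let $d$ maximize $A_j\zeta^j$ over $j\geq1$. Suppose that, along a sequence of block lengths, $k/n\to w$ and $d/n\to\delta_1$, with $\delta_1^2>\zeta(w-\delta_1)$. Then
\begin{equation}
\sum_{\xb\in\Gc}p_e(\xb)\geq A_d\zeta^de^{-o(n)}.
\end{equation}
\end{lemma}

\begin{proof}
For a pair at distance $d$ and $\yb\in\mathcal{E}_{\xb,\barxb}$, let $P_n$ be the joint type of $(\xb,\yb)$ and let $f=f_{\xb}(\yb)$. Neither depends on the pair or on $\yb$. Most probable types converge to their underlying laws, so $P_n(1,y)\to c_1+c$ and $P_n(0,y)\to c_0+c$, where
\begin{equation}
c_1=(w-\delta_1)W_1(y),\qquad c_0=(1-w-\delta_1)W_0(y),\qquad c=\delta_1V(y).
\end{equation}
For each bin and each $\yb$, call the set of words of $\Gc$ in that bin having joint type $P_n$ with $\yb$ a \emph{cluster}, and denote its size by $N$. Summing over all bins and all $\yb$, we have
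\begin{equation}
f\sum N(N-1)\geq A_d\zeta^d(n+1)^{-4|\Yc|},\qquad\sum_{\xb\in\Gc}p_e(\xb)\geq f\sum_{N\geq2}N.
\label{eq:clusters}
\end{equation}
It suffices to show that, for some constant $N_0$, clusters with $N\geq N_0$ make a negligible contribution to the first sum.

Let $\theta_i$ be the fraction of words in a cluster with a one in coordinate $i$. The mean distance over its $N^2$ ordered pairs is $\sum_i\theta_i(1-\theta_i)$. Applying concavity on each set $\{i:y_i=y\}$ bounds this by $n(\delta_0+o(1))$, where
\begin{equation}
\delta_0=\sum_y\frac{(c_1+c)(c_0+c)}{c_0+c_1+2c}=\delta_1-\sum_y\frac{c^2-c_0c_1}{c_0+c_1+2c},
\end{equation}
and terms with zero denominator are omitted. Now
\begin{equation}
c^2-c_0c_1=W_0(y)W_1(y)\big[\delta_1^2/\zeta-(w-\delta_1)(1-w-\delta_1)\big].
\end{equation}
The bracket is positive by hypothesis, and $W_0(y)W_1(y)>0$ for some $y$. Hence $\delta_0<\delta_1$. Fix $\delta_2\in(\delta_0,\delta_1)$. By Markov's inequality there is a constant $N_0$ such that, for large $n$, every cluster with $N\geq N_0$ contains at least $N^2/N_0$ ordered pairs of distinct words at distance at most $n\delta_2$.

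Consider a pair at distance $j\leq n\delta_2$. Under $M_{\xb,\barxb}$, the expected number of coordinates with $(x_i,Y_i)=(x,y)$ differs from $nP_n(x,y)$ by $(d-j)(W_x(y)-V(y))+o(n)$. Since $W_0\neq W_1$, this difference is of order $n$ for some $(x,y)$. By Hoeffding's inequality, $(\xb,\Yb)$ has type $P_n$ with probability at most $e^{-\epsilon n}$, for a constant $\epsilon>0$ and large $n$. By \eqref{eq:tilt}, the pair therefore lies in a common cluster for at most $\zeta^je^{-\epsilon n}/f$ sequences $\yb$. Consequently,
\begin{equation}
f\sum_{N\geq N_0}N^2\leq N_0\sum_{1\leq j\leq n\delta_2}A_j\zeta^je^{-\epsilon n}\leq nN_0e^{-\epsilon n}A_d\zeta^d,
\end{equation}
where the last step uses the maximality of $d$. So clusters with $N<N_0$ supply at least half of the first sum in \eqref{eq:clusters}. For these, $N(N-1)\leq N_0N$, and the second inequality in \eqref{eq:clusters} completes the proof.
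\end{proof}

Suppose now that \eqref{eq:conv} fails. Then, for some $\delta'>\delta$ and infinitely many $n$, there are codes of rate $R$ with $p_e\leq e^{-nD(w\|p)}\zeta^{n\delta'}$. Let $k=\lfloor nw\rfloor$ and $\ell=\lfloor nv\rfloor$. The words of weight $k$ have total probability $e^{-nD(w\|p)+o(n)}$. By Markov's inequality, a set $\Gc$ containing at least half of them satisfies
\begin{equation}
p_e(\xb)\leq\zeta^{n\delta'}e^{o(n)}\qquad\text{for all }\xb\in\Gc.
\label{eq:good}
\end{equation}
By \eqref{eq:pair}, for large $n$ we have $A_j=0$ whenever $1\leq j<n\delta$.

Count the pairs $(\xb,S)$ with $\xb\in\Gc$, $S\subset\xb$ and $|S|=\ell$. Their number is
\begin{equation}
|\Gc|\binom k\ell\geq\frac12\binom n\ell\binom{n-\ell}{k-\ell}.
\end{equation}
For at most $e^{nR}\binom n\ell$ of them, $\xb$ is the only word of $\Gc$ in its bin that contains $S$. This is an exponentially small fraction, because $(1-v)h(\frac{\bar u}{1-v})>R$. Two words at distance $j$ have $\binom{k-j}\ell$ common subsets of size $\ell$. With $d$ as in Lemma \ref{lem:tight}, it follows that
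\begin{align}
\frac12|\Gc|\binom k\ell&\leq\sum_{j=1}^{k-\ell}A_j\binom{k-j}\ell
\leq A_d\zeta^d\,\zeta^{-(k-\ell)}\sum_{i\geq0}\binom{\ell+i}\ell\zeta^i\\
&=A_d\zeta^d\,\zeta^{-(k-\ell)}(1-\zeta)^{-\ell-1}.
\end{align}
By the definition of $\delta$, this says that $A_d\zeta^d\geq|\Gc|\zeta^{n\delta}e^{-o(n)}$.

In particular $A_d>0$, so $d\geq n\delta$. Along a subsequence, $d/n\to\delta_1\geq\delta$, and then $\delta_1^2>\zeta(w-\delta_1)$. Lemma \ref{lem:tight} now shows that the average of $p_e(\xb)$ over $\Gc$ is at least $\zeta^{n\delta}e^{-o(n)}$. This contradicts \eqref{eq:good}.

\section{Proof of Theorem \ref{th:sparse} and Corollary \ref{cor:gap}}
\label{sec:pf3}

In this section all asymptotic notation refers to \eqref{eq:regime}. Let $J(x)=x\log\frac{x}{p\zeta}-x$. Since $p\zeta=u^{1+\varrho}\leq u^2$ eventually, and $R=u\log(e/u)+O(u^2)$, we have
\begin{equation}
D(u\|p\zeta)=J(u)+O(u^2)=\varrho R-(1+\varrho)u+O(u^2).
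\label{eq:J}
\end{equation}

We first prove \eqref{eq:lower}. Apply Proposition \ref{pr:closed} with $\tau=\varrho$ and the following choices.
\begin{itemize}
\item If $u\geq p$, let $\kappa$ be the largest square of a prime that is at most $1/u$, and let $\mu=u$.
\item If $u<p$, let $\kappa$ be the smallest square of a prime that is at least $1/u$, and let $\mu=1/\kappa$.
\end{itemize}
By the prime number theorem, $\kappa u\to1$ in both cases, so $\eta^2=(1+o(1))\sqrt u\log(1/u)$. Thus $\eta\to0$, while $\eta$ is polynomially larger than both $p$ and $u$. Hence the hypotheses of the proposition hold, and $D(\kappa\mu\eta\|p)$ eventually exceeds $D(u\|p\zeta)$. The second term in \eqref{eq:closed} equals
\begin{equation}
\varrho R-\varrho\mu+2\varrho\eta\mu+p-e^{2\varrho\eta(1+\eta)}\big(p(\kappa\mu)^{-\varrho}+u(u/\mu)^\varrho\big).
\end{equation}
In the first case, the two terms of order $\eta u$ cancel, leaving $\varrho R-(1+\varrho)u-O(\eta^2u)-o(p)$. In the second case we get $\varrho R-(1+\varrho)u-o(u)-O(\eta p)$. Here $\eta p=p^{1+\beta/4+o(1)}$, which is $o(u)$ because $\beta<4/3$. With \eqref{eq:J}, this proves \eqref{eq:lower}.

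To prove \eqref{eq:upper}, apply Theorem \ref{th:conv} with $v=p$ and $\bar u=u(1+p)$. The function $v\mapsto(1-v)h\big(u\frac{1+v}{1-v}\big)$ equals $R$ at $v=0$. Its derivative is $u\log\frac{1-x}{x}+\log(1-x)$ with $x=u\frac{1+v}{1-v}$, which is positive on $[0,p]$ for small $p$. So the rate condition holds. Next,
\begin{equation}
G(\bar u,p)\leq\min\Big\{\bar u\log\frac{ew}{\bar u},\ p\log\frac{ew}{p}\Big\}.
\end{equation}
The first of these bounds, together with $\beta-1<\alpha$, shows that $\delta$ is at least a positive constant times $u$. The second shows that $w-\delta\leq O(p)$. Since $u^2/(p\zeta)\to\infty$, the condition $\delta^2>\zeta(w-\delta)$ holds eventually. The right side of \eqref{eq:conv} is $J(\bar u)+O(u^2+p\zeta)$, and $J(\bar u)=J(u)+O(pu\log(1/u))$. This proves \eqref{eq:upper}, and the last statement of the theorem follows by comparing the remainders.

We turn to the corollary. The derivative of $y\mapsto y\,h(\bar u/y)$ is $-\log(1-\bar u/y)$. For small $w$, condition \eqref{eq:gvcond} is therefore implied by
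\begin{equation}
G(\bar u,v)+h(\bar u)-2w\bar u\geq h(u).
\label{eq:suff}
\end{equation}

Suppose that $\beta>1$. Take $v=p$ and $\bar u=\theta u$ with a fixed $\theta>\beta/(2\beta-1)$. The two sides of \eqref{eq:suff} are asymptotic to $\theta(2\beta-1)u\log(1/p)$ and $\beta u\log(1/p)$, so it holds. Also, $D(w\|p)=O(u^2/p)=o(u)$. Proposition \ref{pr:ck} gives $\Ett(R)\leq(\theta\alpha/\beta+o(1))R$, and we let $\theta$ decrease to $\beta/(2\beta-1)$. The bound on $\Eag$ follows from \eqref{eq:lower} and \eqref{eq:J}. This proves part 1.

For the other two parts, consider any $v\geq p$ such that, with $G=G(u,v)$,
\begin{equation}
\epsilon:=\frac{G}{u\log(1/u)}\to0,\qquad(u+v)^2=o(G).
\label{eq:vcond}
\end{equation}
Put $\Delta=[(1-2\epsilon)G-2u(u+v)]/\log(1/u)$ and $\bar u=u-\Delta$. Eventually $0<\Delta\leq\epsilon u$. As $G(\cdot,v)$ is increasing and concave and vanishes at zero, we have $(1-\epsilon)G\leq G(\bar u,v)\leq G$. Moreover,
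\begin{equation}
h(u)-h(\bar u)\leq\Delta\log(1/\bar u)\leq(1-\epsilon)G-2u(u+v),
\end{equation}
so \eqref{eq:suff} holds. Using $D(w\|p)\leq p\,\varphi(w/p)+2(w-p)^2$, Proposition \ref{pr:ck} gives
\begin{equation}
\Ett(R)\leq J(\bar u)+G(\bar u,v)+p\,\varphi(v/p)+2(u+v)^2.
\end{equation}
By convexity, $J(u)-J(\bar u)\geq\Delta\log\frac{\bar u}{p\zeta}=\varrho G-O(\epsilon G+(u+v)^2)$. Hence
\begin{equation}
\Ett(R)\leq D(u\|p\zeta)-(\varrho-1)G+p\,\varphi(v/p)+O\big(\epsilon G+(u+v)^2\big).
\label{eq:gap}
\end{equation}

If $\beta=1$, take $v=p$. Then $\min\{u,p\}\leq G\leq u\log(e(u+p)/u)$, so \eqref{eq:vcond} holds and the remainders in \eqref{eq:lower} are $o(G)$. Since $\varrho\to\alpha$ and $\varphi(1)=0$, part 2 follows from \eqref{eq:gap}.

If $1-\alpha<\beta<1$, take $v=u\xi$ with $\xi=(p/u)^{1/\varrho}$. Then $\xi$ is polynomially small and $p=v\xi^{\varrho-1}=o(v)$. The condition $\beta>1-\alpha$ says precisely that $\xi$ is polynomially larger than $\sqrt u$. We have
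\begin{equation}
G=v\log\frac e\xi+O(v\xi),\qquad p\,\varphi(v/p)=(\varrho-1)v\log\frac1\xi-v+p.
\end{equation}
Thus \eqref{eq:vcond} holds with $\epsilon=O(\xi)$, and \eqref{eq:gap} becomes $\Ett(R)\leq D(u\|p\zeta)-(\varrho-o(1))v$. The remainders in \eqref{eq:lower} are $o(v)$, which proves part 3.

\end{document}
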